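# The optimal AF structure of noncommutative toroidal orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $F$ act canonically on a simple noncommutative torus $A_\Theta$. Whenever $A_\Theta\rtimes F$ is AF, we determine the least rank of a finite-dimensional subalgebra approximating its generators to within $\epsilon$, up to constants depending only on $F$. The answer is an explicit Diophantine count, and it is attained with a bounded number of matrix summands. Without the AF hypothesis, the same count gives the least size of an invariant matrix algebra whose unit is approximately central, has trace close to one, and cuts the generators down approximately into it. For the Fourier orbifold $A_\theta\rtimes\mathbb Z_4$, with $\theta$ any irrational with convergent denominators $q_n$, the least rank has order $\max_n\min\{q_{n+1},1/(q_n\epsilon^2)\}$.

## §1. INTRODUCTION

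Let $\Theta$ be a real skew-symmetric $d\times d$ matrix. The noncommutative torus $A_\Theta$ is the universal C\*-algebra generated by unitaries $U(m)$, $m\in\mathbb Z^d$, with
$$U(m)U(m')=\exp(\pi i\langle\Theta m,m'\rangle)\,U(m+m').$$
The standard basis gives the generators $U_1,\dots,U_d$. If $\Theta$ is nondegenerate, meaning that $\Theta m\in\mathbb Z^d$ only for $m=0$, then $A_\Theta$ is simple with a unique tracial state $\tau$. A finite group $F\subset GL_d(\mathbb Z)$ preserving $\Theta$ acts by $\alpha_f(U(m))=U(fm)$. We write $w_f$ for the implementing unitaries in $A_\Theta\rtimes F$. The basic example is the Fourier transform of the irrational rotation algebra $A_\theta$.

Walters [19] proved that $A_\theta\rtimes\mathbb Z_4$ is AF for a dense $G_\delta$ set of $\theta$. Echterhoff, Lück, Phillips and Walters [8] extended this to all irrational $\theta$. Both proofs end with a classification theorem, and neither says how large a finite-dimensional subalgebra must be to approximate the generators within $\epsilon$. We answer this question in every dimension and for every $F$.

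The *rank* of $M_{k_1}\oplus\dots\oplus M_{k_s}$ is $k_1+\dots+k_s$. Using the supremum norm on $\mathbb R^d$, put
$$\mathcal N_\Theta(\epsilon)=\Big(\epsilon^{-d}\,\#\{m\in\mathbb Z^d:\ |m|\le 1/\epsilon,\ \operatorname{dist}(\Theta m,\mathbb Z^d)\le\epsilon\}\Big)^{1/2}.\tag{1.1}$$

**Theorem 1.1.** *Let $F\subset GL_d(\mathbb Z)$ be finite and $\eta>0$. There is $C=C(F,\eta)$ such that, for every nondegenerate $F$-invariant $\Theta$ and every $0<\epsilon\le1$, there is a projection $e\in A_\Theta$ with $\tau(e)>1-\eta$ and the following properties:*

1. *$e$ is $F$-invariant;*
2. *$\|eU_i-U_ie\|\le\epsilon$ for all $i$;*
3. *$e$ is the unit of an $F$-invariant $k\times k$ matrix algebra $\mathcal M$, with $k\le C\,\mathcal N_\Theta(\epsilon)$;*
4. *$\operatorname{dist}(eU_ie,\mathcal M)\le\epsilon$ for all $i$.*

*The size is optimal. There is $c=c(d)>0$ such that every finite-dimensional subalgebra $\mathcal M$, invariant or not, whose unit has trace at least $15/16$ and satisfies (2) and (4), has rank at least $c\,\mathcal N_\Theta(\epsilon)$.*

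Following work of Boca [1], Theorem 1.1 of [19] attaches to each reduced fraction with $q|q\theta-p|<1$ a Fourier invariant $q\times q$ matrix algebra whose unit has trace $q|q\theta-p|$. For the golden mean these traces tend to $1/\sqrt5$. For a dense $G_\delta$ set of $\theta$, [20] finds three invariant finite-dimensional blocks whose units add up to the identity in equivariant K-theory. For general $\Theta$ and $F$, projections as in Theorem 1.1 with no control on $k$ follow from the tracial Rokhlin property [8]. What is new here is the size. For example, for each fraction as above, Theorem 1.1 gives trace greater than $1-\eta$, error $1/q$, and size $O_\eta(q)$.

In the crossed product no part of the identity need be left out.

**Theorem 1.2.** *Let $F\subset GL_d(\mathbb Z)$ be finite. There is $C=C(F)$ with the following property. If $\Theta$ is nondegenerate and $F$-invariant, $A_\Theta\rtimes F$ is AF, and $0<\epsilon\le1$, then $A_\Theta\rtimes F$ has a unital finite-dimensional subalgebra $\mathcal B$ such that:*

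1. *$w_f\in\mathcal B$ for all $f\in F$;*
2. *$\operatorname{dist}(U_i,\mathcal B)\le\epsilon$ for all $i$;*
3. *$\mathcal B$ has at most $C$ simple summands, and $\operatorname{rank}\mathcal B\le C\,\mathcal N_\Theta(\epsilon)$.*

*Every unital finite-dimensional subalgebra satisfying (2) has rank at least $c(d)\,\mathcal N_\Theta(\epsilon)$.*

The AF hypothesis is necessary for (1) and (2) to hold for all $\epsilon$. It is known for the flip ([2] for $d=2$, [8] in general), for all nontrivial finite subgroups of $SL_2(\mathbb Z)$ [8], and for further cyclic groups [11]. We know of no earlier determination of the growth of these ranks. Ranks of approximants as a measure of size go back to Voiculescu [18]. Completely positive approximations uniform in $\Theta$ appear in [12], but they do not provide subalgebras.

The proof rests on Rieffel's equivalence bimodules [16] and on the existence and uniqueness theorems for maps out of tracially AF algebras [5], [6], [13]. Using a bimodule to put the generators close to finite matrices is the method of Elliott and Q. Lin [10] and of [19], in the wake of Elliott and Evans [9]. The split quadratic lattice of Section 3 is the one behind the $SO(d,d)$ action of Rieffel and Schwarz [17]. Equivariant bimodules for cyclic groups are studied in [3].

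Our main step is to adjoin redundant generators to the torus so that, at scale $\epsilon$, its lattice stays in a compact set. Approximation to within $\epsilon$ then reduces to approximation to a *fixed* accuracy in a single simple limit algebra.

In dimension two the answer can be read from the continued fraction.

**Corollary 1.3.** *Let $F$ be one of the standard subgroups $\mathbb Z_2,\mathbb Z_3,\mathbb Z_4,\mathbb Z_6$ of $SL_2(\mathbb Z)$. Let $\theta$ be irrational, with distinct convergent denominators $1=q_0<q_1<\cdots$. Let $R_\theta(\epsilon)$ be the least rank of a subalgebra of $A_\theta\rtimes F$ satisfying (1) and (2) of Theorem 1.2. Then, with absolute implied constants,*
$$R_\theta(\epsilon)\ \asymp\ \max_n\ \min\Big\{q_{n+1},\ \frac1{q_n\epsilon^2}\Big\}\qquad(0<\epsilon\le1).$$
*Moreover $R_\theta(1/q)\asymp q$ for every reduced fraction with $|\theta-p/q|<1/q^2$, and $R_\theta(\epsilon)=O(1/\epsilon)$ if and only if $\theta$ has bounded partial quotients.*

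The sections are arranged as follows.

- *Section 2*: the quoted results and the bimodule.
- *Section 3*: the torus is enlarged and given a rational model of size $O(\mathcal N_\Theta(\epsilon))$.
- *Section 4*: an inner product calculation compares the generators with that model.
- *Section 5*: subalgebras of bounded rank are found on the other side of the bimodule.
- *Section 6*: they are carried back, giving the upper bounds.
- *Section 7*: the lower bounds.
- *Section 8*: the proof of Corollary 1.3.

We write $\mathbf e(t)=\exp(2\pi it)$. Lattices carry an action of $F$. Forms, Euclidean norms and linear maps are $F$-invariant unless otherwise stated. The value of the constant $C$ may change from line to line.

## §2. THE FRAMEWORK

If $\Lambda$ is a discrete subgroup of a $k$-dimensional normed space and $R\ge1$, then
$$\#\{w\in\Lambda:\|w\|\le R\rho\}\le(5R)^k\,\#\{w\in\Lambda:\|w\|\le\rho\}.\tag{2.1}$$
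To see this, cover the large ball by $(5R)^k$ balls of radius $\rho/2$ and take differences within each. Apply (2.1) to the lattice of vectors $(\epsilon m,(\Theta m-l)/\epsilon)$, with $m,l\in\mathbb Z^d$. It shows that multiplying either bound in (1.1) by a constant changes the count by at most a constant factor. In particular
$$\mathcal N_\Theta(\epsilon/R)\le C(R,d)\,\mathcal N_\Theta(\epsilon).\tag{2.2}$$

We use three results from the literature. Here $\underline K$ denotes total K-theory with its Bockstein operations, and TAF means tracial rank zero.

**(A)** Let $F$ act faithfully on a lattice $\Gamma\neq0$. Let $\omega$ be an invariant circle-valued alternating bicharacter with $\omega^2$ nondegenerate. Then $C^*(\Gamma,\omega)$ is simple, infinite-dimensional and TAF, with a unique trace [14]. The action has the tracial Rokhlin property [8, Theorem 5.5 and Lemma 5.10]. That is, there are orthogonal, approximately central projections $q_f$ with $\alpha_g(q_f)\approx q_{gf}$ and $\tau(\sum q_f)\approx1$, to any accuracy. The crossed product is simple, nuclear and TAF, has a unique trace, and satisfies the UCT ([15, Corollary 1.6 and Theorem 2.6], [8, Proposition 5.7 and Corollary 6.2]).

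**(B)** Let $E$ be simple, unital, separable, nuclear and TAF, and satisfy the UCT. Let $B_n$ be simple unital infinite-dimensional AF algebras. Two unital $*$-homomorphisms $E\to\prod B_n/\bigoplus B_n$ that agree on $\underline K(E)$ are approximately unitarily equivalent ([6, Theorem 6.1.7 of the arXiv version and its proof]; see also [13]).

**(C)** Let $E$ be as in (B), and let $E'$ be a simple unital infinite-dimensional AF algebra. Every morphism $\underline K(E)\to\underline K(E')$ that preserves the unit and is strictly positive on $K_0$ is induced by a unital $*$-homomorphism ([5], together with [7]).

We now set up the bimodule. For a real alternating form $\vartheta$ on a lattice $L$, let $A(L,\vartheta)$ be generated by unitaries with $U(m)U(m')=\mathbf e(\vartheta(m,m'))U(m+m')$. Thus $A_\Theta=A(\mathbb Z^d,\Theta/2)$.

Let $(W,\sigma)$ be a real symplectic $F$-space and $L\subset W$ a lattice. Let $\beta$ be a rational alternating form on $L$ such that
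$$Z=\{m\in L:\beta(m,L)\subset\mathbb Z\}$$
has **odd** index. Then $\mathbf e(2\beta)$ is nondegenerate on $L/Z$, so $[L:Z]=r^2$ for some integer $r$. There is an irreducible family of unitaries $u(a)\in M_r$, $a\in L/Z$, with
$$u(a)u(b)=\mathbf e(\beta(a,b))\,u(a+b),\qquad \operatorname{Tr}u(a)=0\quad(a\ne0).$$
Let $\pi$ be the Fock representation, with $\pi(v)\pi(v')=\mathbf e(\sigma(v,v'))\pi(v+v')$, for an $F$-invariant compatible complex structure on $W$. Let $\mathcal S$ be its Schwartz space. The group $F$ acts on $\mathcal S$, fixing the vacuum and carrying $\pi(v)$ to $\pi(fv)$.

There is also a representation $s$ of $F$ on $\mathbb C^r$ with $s_fu(a)s_f^*=u(fa)$. We recall the standard argument. Let $\iota$ be a symmetry implementing $a\mapsto-a$. Since $r$ is odd, $|\operatorname{Tr}\iota|^2=\#\{a:2a=0\}=1$. So the eigenspaces of $\iota$ have dimensions differing by one. An implementing unitary $s_f$ commutes with $\iota$ up to a scalar, and this scalar is $1$ because $\operatorname{Tr}\iota\ne0$. There is a unique choice of $s_f$ having the same determinant on both eigenspaces, and this choice is multiplicative.

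Put $\Gamma=\{v\in W:2\sigma(v,Z)\subset\mathbb Z\}$. For $v\in\Gamma$ define $a(v)\in L/Z$ by
$$2\beta(a(v),m)\equiv-2\sigma(v,m)\pmod{\mathbb Z}\qquad(m\in L).\tag{2.3}$$
Set
$$\rho(v)=\pi(v)\otimes u(a(v)),\qquad \omega(v,v')=\mathbf e\big(-\sigma(v,v')-\beta(a(v),a(v'))\big).$$
Let $A=A(L,\sigma+\beta)$, and let $A'=C^*(\Gamma,\omega)$, with generators $Y(v)$.

Apply Rieffel's theorem [16, Theorem 2.15] to the diagonal copy of $L$ in $W\times L/Z$. It says that $\mathcal S\otimes\mathbb C^r$ completes to an $A$–$A'$ equivalence bimodule $X$, with
$$U(m)\xi=(\pi(m)\otimes u(m))\xi,\qquad \xi\,Y(v)=\rho(v)^*\xi,$$
$${}_A\langle\xi,\zeta\rangle=\frac{\operatorname{vol}(W/Z)}r\sum_{m\in L}(U(m)\zeta\,|\,\xi)\,U(m),\qquad
\langle\xi,\zeta\rangle_{A'}=\sum_{v\in\Gamma}(\xi\,|\,\rho(v)\zeta)\,Y(v).\tag{2.4}$$
Here $(\cdot|\cdot)$ is linear in its second variable, and vol is a Haar measure depending only on $\sigma$. The actions of $F$ just described make $X$ an equivariant bimodule.

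## §3. A DIOPHANTINE EXTENSION

The upper bounds will be proved by contradiction, so we work with a sequence of parameters.

**Proposition 3.1.** *Let $\Theta_n$ be nondegenerate and $F$-invariant, and let $0<\epsilon_n\le1$. After passing to a subsequence, there are a constant $C$, a faithful Euclidean $F$-space $W$ with a symplectic form $\sigma$, data $(L_n,\beta_n)$ as in Section 2, and equivariant surjections $j_n:L_n\to\mathbb Z^d$ such that:*

1. *$j_n^*(\Theta_n/2)\equiv\sigma+\beta_n\pmod{\mathbb Z}$, and each standard basis vector has a preimage of norm at most $C\epsilon_n$;*
2. *$r_n\le C\,\mathcal N_{\Theta_n}(\epsilon_n)$;*
3. *$Z_n=k_nZ$ for a fixed lattice $Z$ and equivariant linear maps $k_n\to1$;*
4. *under the resulting identifications of $\Gamma_n$ with a fixed lattice $\Gamma$, the bicharacters $\omega_n$ converge to some $\omega$ with $\omega^2$ nondegenerate.*

We need two lemmas. Consider a lattice $L$ with an alternating form $\vartheta$ and a Euclidean norm on $V=L\otimes\mathbb R$. Write $\vartheta m=\vartheta(m,\cdot)\in V^*$ and
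$$\Lambda(L)=\{(m,\vartheta m-l):m\in L,\ l\in L^*\}\subset V\oplus V^*.$$
This lattice has covolume one. The form $[(v,\xi),(v',\xi')]=\xi(v')+\xi'(v)$ is integer-valued on it, and $|[w,w']|\le\|w\|\|w'\|$.

**Lemma 3.2.** *Given $\Theta$ and $\epsilon$, there is a lattice $L=\mathbb Z^d\oplus L'$ of rank at most $6d$, with a form $\tilde\vartheta$ extending $\Theta/2$ and a Euclidean norm, such that, for some $C=C(F)$:*

*(a) the standard basis vectors of $\mathbb Z^d$ have norm at most $C\epsilon$, and $\operatorname{covol}(L)\ge C^{-1}\mathcal N_\Theta(\epsilon)^{-2}$;*

*(b) every nonzero vector of $\Lambda(L)$ has norm at least $1/C$;*

*(c) every irreducible constituent of $L'\otimes\mathbb Q$ occurs in $\mathbb Q^d$;*

*(d) $L\otimes\mathbb R$ is the orthogonal sum of two isomorphic representations, the first of which contains $\mathbb R^d$.*

*Proof.* By the Jordan–Zassenhaus theorem there are finitely many isomorphism classes of $F$-lattices of rank at most $6d$. On each, fix a Euclidean norm $|\cdot|_0$ in which nonzero lattice vectors have length at least one. Each such lattice then has a basis of vectors of length at most $C$.

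Give $V=\mathbb R^d$ the norm $\epsilon|\cdot|_0$ and the form $\vartheta=\Theta/2$. Let $\Lambda=\Lambda(\mathbb Z^d)$. Let $I\subset\Lambda$ be generated by the vectors of norm at most one, and let $V_I$ be its real span. Every point of $V_I$ is within $d$ of $I$. The space $V_I$ has two norms: the inherited norm $\|\cdot\|$, and the norm $|\cdot|_0$ attached to $I$.

*A sublattice of unit scale.* Choose an equivariant isometry $t_0:(V_I,|\cdot|_0)\to(V_I,\|\cdot\|)$. For $R>0$, round the values of $Rt_0/|F|$ on a basis of $I$ to points of $I$. Sum the $F$-conjugates of the resulting endomorphism. This gives an equivariant endomorphism $t$ of $I$ with $\|t-Rt_0\|\le C_1$, where $C_1$ does not depend on $R$.

Take $R=C_1+1$, so that $|v|_0\le\|tv\|\le C|v|_0$. Then $I_1=tI$ has no nonzero vector of norm less than one, and has a basis of vectors of norm at most $C$. Each coset of $I_1$ in $I$ therefore has a representative of norm at most $C$. By (2.1),
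$$[I:I_1]\le C\epsilon^d\,\mathcal N_\Theta(\epsilon)^2.\tag{3.1}$$

*The new generators.* Write the orthogonal projection $\phi:V\oplus V^*\to V_I$ as $\phi(v,\xi)=\phi_1v+\phi_2\xi$. On $L^{(1)}=\mathbb Z^d\oplus I_1^*\subset V\oplus V_I^*$, take the form
$$((v,y),(v',y'))\mapsto\vartheta(v,v')+y'(\phi_1v)-y(\phi_1v').$$
Give $V\oplus V_I^*$ the norm dual to
$$\|(\xi,x)\|^2=\|\xi\|^2+|x+\phi_2\xi|_0^2\qquad(\xi\in V^*,\ x\in V_I).$$
This norm extends that of $V$, and it differs from the orthogonal sum by a shear. Hence $\operatorname{covol}(L^{(1)})\ge\epsilon^d/(C[I:I_1])$. With (3.1), this gives (a) for $L^{(1)}$.

*No short vectors.* The vectors of $\Lambda(L^{(1)})$ with zero $I_1^*$-coordinate correspond to pairs $(w,l)\in\Lambda\times I_1$. The squared norm of such a vector is
$$\|w\|^2+|\phi(w)-l|_0^2.\tag{3.2}$$
The subgroup $\tilde I=I\times I_1$ is generated by vectors of norm at most $C$. Indeed, take the pairs $(y,y)$ with $y$ in our basis of $I_1$. Add the pairs $(w,w-y)$, where $y$ runs over a $|\cdot|_0$-bounded basis of $I$ and $w\in y+I_1$ has $\|w\|\le C$.

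By integrality, a vector of $\Lambda(L^{(1)})$ of norm less than $1/C$ pairs to zero with $\tilde I$. Pairing it with $0\times I_1$ shows that its $I_1^*$-coordinate is zero, so (3.2) applies. Since $\|w\|<1$, we have $w\in I$ and $\phi(w)=w$. Since $|w-l|_0<1$, we have $w=l\in I_1$. Finally $\|w\|<1$ forces $w=0$. This proves (b) for $L^{(1)}$.

Now let $L$ be the orthogonal sum of $L^{(1)}$ and a second copy of it, the second copy carrying the norm $|\cdot|_0$ and the zero form. Then (a) and (b) persist, and (d) holds. Property (c) holds because $I_1\subset\Lambda\cong\mathbb Z^d\oplus(\mathbb Z^d)^*$ and rational representations of $F$ are self-dual. ∎

The next lemma realizes the new generators, up to an arbitrarily small change of the form, as monomials in the old ones.

**Lemma 3.3.** *Let $\Theta$ be nondegenerate, and let $L=\mathbb Z^d\oplus L'$ satisfy (c). Let $j$ range over the equivariant maps $L\to\mathbb Z^d$ that are the identity on $\mathbb Z^d$. Modulo integer-valued forms, the forms $j^*(\Theta/2)$ are dense among the invariant alternating forms extending $\Theta/2$.*

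*Proof.* Put $\vartheta=\Theta/2$. For $y\in\operatorname{Hom}_F(L',\mathbb Z^d)$, let $j_y(m,m')=m+ym'$. The polynomial $p(y)=j_y^*\vartheta-j_0^*\vartheta$ takes values in the space of invariant alternating forms vanishing on $\mathbb Z^d\times\mathbb Z^d$. By Weyl's theorem [21], it suffices to show that $\kappa\circ p$ has an irrational coefficient for every nonzero rational functional $\kappa$ on that space.

Suppose that all the coefficients are rational. Let $(b_i)$ be a basis of $L'$. The functional $\kappa$ is given by an invariant rational tensor $\sum a_i\otimes b_i$ with $a_i\in\mathbb Q^d$, together with an invariant antisymmetric rational tensor $\sum c_i\otimes b_i$ with $c_i\in L'\otimes\mathbb Q$.

The linear part of $\kappa\circ p$ is $\sum\vartheta(a_i,yb_i)$. This expression makes sense for non-equivariant $y$, and is unchanged when $y$ is averaged over $F$. It is therefore rational for all $y\in\operatorname{Hom}(L',\mathbb Z^d)$. Thus $\vartheta(a_i,\mathbb Z^d)\subset\mathbb Q$, and nondegeneracy gives $a_i=0$.

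Polarizing the quadratic part shows that $\sum\vartheta(y'c_i,yb_i)$ is rational for all equivariant $y,y'$. The same argument, applied to the invariant tensor $\sum y'c_i\otimes b_i$, gives $y'c_i=0$. By (c), the maps $y'$ separate points. So $c_i=0$ and $\kappa=0$. ∎

*Proof of Proposition 3.1.* Apply Lemma 3.2 to obtain $(L_n,\tilde\vartheta_n)$. Along a subsequence, identify the spaces $L_n\otimes\mathbb R$ isometrically and equivariantly with a fixed $W=W_1\oplus W_1$, as in (d). The form
$$\Delta((x,y),(x',y'))=(x|y')-(x'|y)$$
is invariant and symplectic, and it vanishes on $\mathbb Z^d\times\mathbb Z^d$.

*The rational forms.* By (b) and Mahler's compactness theorem, we may assume that $\Lambda_n:=\Lambda(L_n)=g_n\Lambda_\infty$ with $g_n\to1$. In the corresponding bases, the action of $F$ and the form $[\cdot,\cdot]$ are given by convergent sequences of integer matrices. So for large $n$, the map $g_n$ commutes with $F$ and preserves $[\cdot,\cdot]$. Regard $L_n^*$ as the subgroup $\Lambda_n\cap W^*$. We may also assume that the image of $g_n^{-1}L_n^*$ in $\Lambda_\infty/2\Lambda_\infty$ is independent of $n$.

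Fix $n_0$ so large that these statements hold, and $\|g_n-1\|\le1/10$, for all $n\ge n_0$. Choose an invariant alternating form $\beta$ on $L_{n_0}$ with values in $\mathbb Z[1/3]$ and $\|\tilde\vartheta_{n_0}-\beta\|\le1/10$. Put
$$\Pi_n=g_ng_{n_0}^{-1}\big(\Lambda_{n_0}\cap\operatorname{graph}(\tilde\vartheta_{n_0}-\beta)\big).$$
This is a primitive, invariant, isotropic sublattice of $\Lambda_n$ of rank $\dim W$. Its span is close enough to $W$ to be the graph of an invariant alternating form $\sigma_n^0$. These forms converge to some $\sigma^0$.

Set $\beta_n=\tilde\vartheta_n-\sigma_n^0$. The projection of $\Pi_n$ to $W$ is exactly
$$Z_n=\{m\in L_n:\beta_nm\in L_n^*\}.$$
Hence $\beta_n$ is rational and (3) holds. Moreover $L_n/Z_n\cong\Lambda_n/(\Pi_n+L_n^*)$. This group has odd order if and only if $\Pi_n+L_n^*+2\Lambda_n=\Lambda_n$. That condition is independent of $n$, and it holds for $n_0$. Finally $r_n^2=\operatorname{covol}(Z_n)/\operatorname{covol}(L_n)$, so (a) gives (2).

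*Choice of $\sigma$.* We take $\sigma=\sigma^0+t\Delta$ for a suitable real $t$. It is symplectic for all but finitely many $t$.

The map $v\mapsto x=2\sigma(v,\cdot)$ identifies $\Gamma_n$ with $Z_n^*$, and $k_n$ identifies $Z_n^*$ with $Z^*$. By (2.3), the element $a(v)$ depends only on $x$, $L_n$ and $\beta_n$. Call it $a_n(x)$. Pass to a subsequence along which the bicharacters $\mathbf e(-\beta_n(a_n(x),a_n(x')))$ on $Z^*$ converge to some $\mu$. This limit does not depend on $t$. The limit of the $\omega_n$ then satisfies
$$\omega^2(x,x')=\mathbf e(x'(v))\,\mu(x,x')^2,\qquad\text{where }x=2\sigma(v,\cdot).$$
So $x$ lies in the radical of $\omega^2$ exactly when $v$ lies in a certain coset of $Z$, which is independent of $t$.

Fix $x\ne0$ and a vector $v$ in that coset. The equation $x=2(\sigma^0+t\Delta)(v,\cdot)$ has at most one solution $t$, because it forces $v\neq0$ and $\Delta$ is nondegenerate. Thus only countably many $t$ must be avoided to make $\omega^2$ nondegenerate. Fix an admissible $t$.

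*The maps $j_n$.* The form $\tilde\vartheta_n+t\Delta$ extends $\Theta_n/2$. By Lemma 3.3, there are $j_n$ and invariant forms $\sigma_n\to\sigma$ with
$$j_n^*(\Theta_n/2)\equiv\sigma_n+\beta_n\pmod{\mathbb Z}.$$
For large $n$, define $h_n=(\sigma^{-1}\sigma_n)^{1/2}$ by the binomial series. It is equivariant and $\sigma$-self-adjoint, and $h_n\to1$. Thus $\sigma_n=h_n^*\sigma$. Transport $L_n$, $\beta_n$ and $j_n$ by $h_n$. This gives (1), and changes neither $r_n$, $Z$ nor $\mu$. So (2)–(4) hold as well. ∎

## §4. INNER PRODUCT CALCULATION

Fix data as in Proposition 3.1, with bimodules $X_n$ and algebras $A'_n$. From now on, constants may depend on these data but not on $n$.

**Proposition 4.1.** *There are a finite $F$-set $J$, a Schwartz function $G:W\to M_{|J|}$ with $\operatorname{Tr}G(0)>0$, and, for large $n$, equivariant module maps*
$$T_n:\mathbb C^J\otimes\mathbb C^{r_n}\otimes A_n'\to X_n$$
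*such that, with $\hat u(m)=1\otimes u(m)\otimes1$:*

*(a) $\frac12\le T_nT_n^*\le2$;*

*(b) $T_n^*T_n=\sum_{v\in\Gamma_n}G(v)\otimes u(a(v))\otimes Y(v)$;*

*(c) $\|U(m)T_n-T_n\hat u(m)\|\le C\|m\|$ for all $m\in L_n$.*

*Proof.* Let $h$ be the vacuum vector. Then $(\pi(z)h|h)=\exp(-Q(z))$ for a positive definite quadratic form $Q$. Choose an integer $\ell$ with
$$\sum_{0\ne z\in\ell Z}\exp(-Q(z))<\tfrac14.$$
Let $\mathcal T$ be a set of representatives for $\ell^{-1}\Gamma/\Gamma$. Put $J=F\times\mathcal T$ and $h_{(f,t)}=c_0\,\pi(ft)h$, where $c_0>0$. The group $F$ permutes these vectors.

Let $g(z)=\sum_{i\in J}(\pi(z)h_i|h_i)$. Conjugation by $\pi(ft)$ multiplies $\pi(z)$ by $\mathbf e(\pm2\sigma(z,ft))$. By orthogonality of characters, $g$ vanishes on $Z\setminus\ell Z$ and equals $g(0)\exp(-Q)$ on $\ell Z$. Choose $c_0$ so that $\operatorname{vol}(W/Z)\,g(0)=1$.

Define $T_n(\delta_i\otimes\zeta\otimes y)=(h_i\otimes\zeta)\,y$. This map is equivariant. Since $\operatorname{Tr}u(m)=0$ for $m\notin Z_n$, formula (2.4) gives
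$$T_nT_n^*=\operatorname{vol}(W/Z_n)\sum_{z\in Z_n}g(z)\,U(z).$$
As $g$ is a Schwartz function and $k_n\to1$, this is within $1/2$ of the identity for large $n$. That proves (a).

Put $G(v)_{ii'}=(h_i|\pi(v)h_{i'})$. The second inner product in (2.4) gives
$$T_n^*U(m)T_n=\sum_{v\in\Gamma_n}\mathbf e(\sigma(v,m))\,G(v+m)\otimes u(a(v))u(m)\otimes Y(v).$$
The case $m=0$ is (b). For $\|m\|\le1$, the mean value theorem gives
$$\|T_n^*U(m)T_n-T_n^*T_n\hat u(m)\|\le\sum_{v\in\Gamma_n}\|\mathbf e(\sigma(v,m))G(v+m)-G(v)\|\le C\|m\|.$$
The constant is uniform because the lattices $\Gamma_n$ converge. Multiplying on the left by $(T_nT_n^*)^{-1}T_n$ gives (c). For $\|m\|>1$, (c) is trivial. ∎

## §5. THE LIMIT ALGEBRA

By Proposition 3.1(1), $j_n$ induces an equivariant surjection $A(L_n,\sigma+\beta_n)\to A_{\Theta_n}$. Let $D_n$ be the corresponding quotient of $A_n'$ under the Rieffel correspondence. The quotient of $X_n$ is an equivariant $A_{\Theta_n}$–$D_n$ equivalence bimodule, and Proposition 4.1 passes to it. We keep the notation $X_n$, $T_n$, $Y(v)$.

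By Morita equivalence, $D_n$ is simple and infinite-dimensional with a unique trace $\tau_n$. So is $B_n=D_n\rtimes F$, which is Morita equivalent to $A_{\Theta_n}\rtimes F$ [4]. We write $w'_f$ for its group unitaries.

Let $A'_\infty=C^*(\Gamma,\omega)$ and $E=A'_\infty\rtimes F$. Result (A) applies to both. Since $\omega_n\to\omega$, there are unital $*$-homomorphisms
$$A'_\infty\to\prod D_n\Big/\bigoplus D_n,\qquad \varphi:E\to\prod B_n\Big/\bigoplus B_n,$$
the first of them equivariant. By uniqueness of the trace, the traces of $D_n$ and $B_n$ converge on representing sequences to those of $A'_\infty$ and $E$. In particular,
$$\tau_n(Y(v))\to0\qquad(0\ne v\in\Gamma).\tag{5.1}$$

The point of the next two lemmas is that $k$ does not depend on $n$. Fix a finite invariant set $\Sigma\subset\Gamma$ and $\delta>0$.

**Lemma 5.1.** *There is $k$ such that, for large $n$, $D_n$ has an invariant subalgebra $\mathcal M_n\cong M_k$ whose unit $p_n$ satisfies*
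$$\tau_n(1-p_n)<\delta,\qquad\|[p_n,Y(v)]\|<\delta,\qquad\operatorname{dist}(p_nY(v)p_n,\mathcal M_n)<\delta\qquad(v\in\Sigma).$$

*Proof.* It is enough to obtain bounds $O(\delta)$, with constants depending only on $|F|$. Choose Rokhlin projections $q_f$ in $A'_\infty$, and apply the TAF property to the corner $q_1A'_\infty q_1$. This gives a finite-dimensional algebra $\mathcal C$ with unit $q$ such that, up to $O(\delta)$:

- the projections $\alpha_f(q)$ are orthogonal, with total trace one;
- $q$ commutes with $Y(v)$, and $qY(v)q\in\mathcal C$, for $v\in\Sigma$.

The fixed point algebra of $A'_\infty$ is a corner of $E$. It therefore contains a nonzero projection $p$ with $\tau(p)<\delta/\operatorname{rank}\mathcal C$. In each summand of $\mathcal C$, use comparison to fill a minimal projection with orthogonal copies of $p$, leaving a remainder of trace at most $\tau(p)$. Transport these copies by the matrix units.

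We obtain $x_1,\dots,x_l$ with $x_i^*x_j=\delta_{ij}p$. The projection $q'=\sum x_ix_i^*\le q$ commutes with $\mathcal C$ and satisfies $\tau(q-q')<\delta$. Also $q'\mathcal C\subset\operatorname{span}\{x_ix_j^*\}$. Hence the two listed properties hold for $q'$ and this span.

Lift $p$ to invariant projections $p^{(n)}\in D_n$, and lift $x_i$ to elements $x_i^{(n)}\in D_np^{(n)}$. Let $\mathbf x_n$ be the row $(\alpha_f(x_i^{(n)}))_{f,i}$. For large $n$ we have $\|\mathbf x_n^*\mathbf x_n-1\otimes p^{(n)}\|=O(\delta)$. So $\mathbf y_n=\mathbf x_n(\mathbf x_n^*\mathbf x_n)^{-1/2}$ is within $O(\delta)$ of $\mathbf x_n$, and $F$ permutes its entries. The algebra
$$\mathcal M_n=\mathbf y_n\big(M_{l|F|}\otimes p^{(n)}\big)\mathbf y_n^*$$
is an invariant full matrix algebra. Its unit is within $O(\delta)$ of a lift of $\sum_f\alpha_f(q')$. The three estimates follow, since $\Sigma$ is invariant. ∎

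**Lemma 5.2.** *Suppose that every $A_{\Theta_n}\rtimes F$ is AF. There is $k$ such that, for infinitely many $n$, $B_n$ has a unital finite-dimensional subalgebra $\mathcal C_n$ of rank at most $k$ that contains the $w_f'$ and satisfies $\operatorname{dist}(Y(v),\mathcal C_n)<\delta$ for $v\in\Sigma$.*

*Proof.* The algebra $E$ need not be AF, so we factor $\varphi$ approximately through an AF algebra.

Each $B_n$ is simple and AF, and its unique trace determines the order on $K_0(B_n)$. Put $\mathcal D=\prod B_n/\bigoplus B_n$. Unitaries in matrix algebras over $B_n$ have uniformly bounded exponential length, so $K_1(\mathcal D)=0$.

Projections and partial isometries lift, so $\mathcal D$ has cancellation. For the same reason, $K_0(\mathcal D)$ consists of the sequences $x_n\in K_0(B_n)$ bounded by a fixed multiple of $[1]$, modulo eventually zero sequences. This group is torsion free. A class in it is positive if the traces of the $x_n$ have a positive limit. Thus $\underline K(\mathcal D)$ consists of $K_0(\mathcal D)$ and its quotients modulo integers, all in even degree.

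Choose a countable pure subgroup $H\subset K_0(\mathcal D)$ containing $\varphi_*K_0(E)$, together with representatives for the images of all the groups $K_0(E;\mathbb Z/l)$. By purity, each $H/lH$ embeds in $K_0(\mathcal D)/lK_0(\mathcal D)$. Therefore $\underline K(\varphi)$ factors through a morphism $\kappa$ into $H\oplus\bigoplus_lH/lH$ that respects the Bockstein operations. This factorization survives passage to a subsequence.

Pass to a subsequence along which the traces converge on $H$, to a homomorphism $\tau_\infty:H\to\mathbb R$. On $K_0(E)$, the composition $\tau_\infty\circ\kappa$ is the trace of $E$. So $\tau_\infty$ has dense range. With positive cone $\{0\}\cup\{\tau_\infty>0\}$, the group $H$ is then a simple dimension group. Write $(H,[1])=(K_0(E'),[1])$, where $E'$ is a simple unital infinite-dimensional AF algebra.

The map $H\to K_0(\mathcal D)$ is positive and unital, so it is induced by a unital $*$-homomorphism $\psi:E'\to\mathcal D$. By (C), the morphism $\kappa$ is induced by a unital $*$-homomorphism $\iota:E\to E'$. By (B), $\varphi$ is approximately unitarily equivalent to $\psi\circ\iota$.

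Hence every finite subset of $\varphi(E)$ lies arbitrarily close to a unital finite-dimensional subalgebra of $\mathcal D$. Such a subalgebra lifts to $B_n$ for large $n$. Apply this to the $Y(v)$, $v\in\Sigma$, and to a system of matrix units for $C^*(F)$. If the approximation is close enough, the usual perturbation lemma for matrix units gives a unitary near $1$ that conjugates the lifted subalgebra to one containing $C^*(F)$. ∎

## §6. THE CUT DOWN APPROXIMATION

The next lemma explains why a fixed accuracy $\delta$ suffices for an error of order $\epsilon$.

**Lemma 6.1.** *There are absolute constants $\delta_0>0$ and $C_0$ with the following property. Let $D$ be a unital C\*-algebra, $X$ a Hilbert $D$-module, and $T:D^N\to X$ an adjointable map with $\frac12\le TT^*\le2$. Let $\mathbb E$ be a conditional expectation of $D$ onto a unital subalgebra $D^0$, applied entrywise to matrices. Suppose that*
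$$\|\mathbb E(T^*T)-T^*T\|\le\delta_0.$$
*Then there is $S:D^N\to X$ with $SS^*=1$ and $P:=S^*S\in M_N(D^0)$, such that*
$$\|U-SuS^*\|\le C_0\|UT-Tu\|$$
*for all unitaries $U\in\mathcal L(X)$ and $u\in M_N(D^0)$. The projection $P$ is equivalent to the support of $T^*T$. If $T$ and $\mathbb E$ are equivariant, so is $S$.*

*Proof.* Let $x=T^*T$, with support projection $P_0$, and let $x'=\mathbb E(x)$. The spectrum of $x$ lies in $\{0\}\cup[\frac12,2]$. For small $\delta_0$, the spectrum of $x'$ avoids $(\frac18,\frac38)$, and the spectral projection $P$ of $x'$ for $[\frac38,\infty)$ is within $1/10$ of $P_0$. Thus $TPT^*\ge\frac14$ and $PxP\ge\frac14P$. It follows that
$$S=(TPT^*)^{-1/2}\,TP$$
satisfies $SS^*=1$ and $S^*S=P$. The construction respects group actions.

Put $\gamma=\|UT-Tu\|$. Then $\|uT^*-T^*U\|=\gamma$, so $\|[u,x]\|\le3\gamma$. Since $\mathbb E$ is an $M_N(D^0)$-bimodule map,
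$$\|[u,x']\|=\|\mathbb E([u,x])\|\le3\gamma.$$
Cauchy's integral formula gives $\|[u,P]\|=O(\gamma)$. Hence $\|[U,TPT^*]\|=O(\gamma)$, and a second use of the formula gives $\|[U,(TPT^*)^{-1/2}]\|=O(\gamma)$. So $\|US-Su\|=O(\gamma)$, with absolute constants. Multiply on the right by $S^*$. ∎

*Proof of the upper bounds in Theorems 1.1 and 1.2.* By (2.2), it suffices to prove them with error $C\epsilon$ in place of $\epsilon$. If one of these weaker statements fails, there are $(\Theta_n,\epsilon_n)$ for which it fails with $C=n$. Apply Sections 3–5 to this sequence, and put $N=|J|r_n$.

By Propositions 3.1(1) and 4.1(c), there are scalar unitary matrices $\hat u_i\in M_N$ with
$$\|U_iT_n-T_n\hat u_i\|\le C\epsilon_n.\tag{6.1}$$
Choose a finite invariant $\Sigma\subset\Gamma$ such that $\sum_{v\in\Gamma_n\setminus\Sigma}\|G(v)\|<\delta_0/4$ for large $n$. The sums $\sum_{v\in\Gamma_n}\|G(v)\|$ are bounded. So, by Proposition 4.1(b), there is $\delta>0$, independent of $n$, with the following property: the hypothesis on $\mathbb E$ in Lemma 6.1 holds whenever
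$$\operatorname{dist}(Y(v),D^0)<3\delta\qquad(v\in\Sigma).$$

*Theorem 1.2.* Extend $T_n$ to the $(A_{\Theta_n}\rtimes F)$–$B_n$ equivalence bimodule $X_n\otimes_{D_n}B_n$. Its equivariance becomes the exact relation
$$w_fT_n=T_n\hat w_f,\qquad \hat w_f=\lambda_f\otimes s_f\otimes w'_f,$$
where $\lambda$ is the permutation representation on $\mathbb C^J$. Apply Lemma 6.1 with $D=B_n$, with $D^0=\mathcal C_n$ from Lemma 5.2, and with the trace-preserving expectation. Put
$$\mathcal B=S\,M_N(\mathcal C_n)\,S^*\cong P\,M_N(\mathcal C_n)\,P.$$
This is a unital subalgebra of $A_{\Theta_n}\rtimes F$. Since $\hat w_f\in M_N(\mathcal C_n)$, we get $w_f=S\hat w_fS^*\in\mathcal B$. By (6.1), $\operatorname{dist}(U_i,\mathcal B)\le C\epsilon_n$. The algebra $\mathcal B$ has at most $k$ summands, and
$$\operatorname{rank}\mathcal B\le k|J|r_n\le C\,\mathcal N_{\Theta_n}(\epsilon_n).$$
This holds for infinitely many $n$, a contradiction.

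*Theorem 1.1.* Take $\mathcal M_n$ and $p_n$ from Lemma 5.1, and put
$$D^0=\mathcal M_n\oplus(1-p_n)D_n(1-p_n).$$
Let $\mathbb E$ compress by $p_n$ and $1-p_n$, and then apply the trace-preserving expectation onto $\mathcal M_n$ in the first corner. It is equivariant. Apply Lemma 6.1 with $D=D_n$, and put
$$e=S(1\otimes p_n)S^*,\qquad\mathcal M=S\,M_N(\mathcal M_n)\,S^*.$$
The projection $1\otimes p_n$ is central in $M_N(D^0)$. Hence $e$ is an invariant projection, and $\mathcal M$ is an invariant full matrix algebra with unit $e$ and size at most $k|J|r_n$. The element $S\hat u_iS^*$ commutes with $e$, and its cut down lies in $\mathcal M$. By (6.1), properties (2) and (4) hold with error $C\epsilon_n$.

It remains to bound the trace. Let $t_n=\operatorname{Tr}\otimes\tau_n$. By Proposition 4.1(b), (5.1) and dominated convergence,
$$r_n^{-1}\,t_n(T_n^*T_n)\to\operatorname{Tr}G(0)>0.$$
Also $t_n(P)\ge\frac12t_n(T_n^*T_n)$. The unique tracial state of $A_{\Theta_n}$ is $b\mapsto t_n(S^*bS)/t_n(P)$. So for large $n$,
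$$\tau(1-e)\le\frac{|J|\,r_n\,\delta}{t_n(P)}\le\frac{4|J|\,\delta}{\operatorname{Tr}G(0)}.$$
Since $J$ and $G$ were fixed before $\delta$, we may take this to be less than $\eta$. This is again a contradiction. ∎

## §7. THE LOWER BOUND

Both lower bounds are cases of the following statement.

**Proposition 7.1.** *Let $B$ be a C\*-algebra containing $A_\Theta$ unitally, with a faithful tracial state $\tau$. Let $\mathcal C\subset B$ be finite-dimensional with unit $e$. Suppose that*
$$\tau(1-e)\le\tfrac1{16},\qquad\|[e,U_i]\|\le\epsilon,\qquad\operatorname{dist}(eU_ie,\mathcal C)\le\epsilon$$
*for all $i$. Then $\operatorname{rank}\mathcal C\ge c(d)\,\mathcal N_\Theta(\epsilon)$.*

*Proof.* There are contractions $c_i\in\mathcal C$ with $\|U_ie-c_i\|\le3\epsilon$ and $\|U_i^*e-c_i^*\|\le3\epsilon$. Telescoping gives $\operatorname{dist}(U(m)e,\mathcal C)\le3d\epsilon|m|$. So if $|m|\le1/(12d\epsilon)$, then $U(m)$ is within $1/2$ of $\mathcal C$ in $L^2(\tau)$. Its orthogonal projection onto $\mathcal C$ therefore has squared norm at least $3/4$.

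Let $R=\operatorname{rank}\mathcal C$. Discard the summands whose minimal projections have trace less than $1/(4R)$. Their total trace is at most $1/4$. If $\mathsf P$ is the orthogonal projection onto the remaining summands, then
$$\|\mathsf PU(m)\|_2^2\ge\tfrac12\qquad\text{for }|m|\le1/(12d\epsilon).\tag{7.1}$$
Let $(x_\alpha)$ be the orthonormal basis of normalized matrix units of these summands, and put $\Phi=\sum x_\alpha^*\otimes x_\alpha$. This is a direct sum of tensor flips, each divided by the trace of a minimal projection. Consequently
$$\|\Phi\|\le4R,\qquad(\tau\otimes\tau)\big(\Phi\,(y\otimes y^*)\big)=\|\mathsf Py\|_2^2.$$

Define
$$\Omega_1=\{m:|m|\le1/(24d\epsilon)\},\qquad\Omega_2=\{z\in\Omega_1:\operatorname{dist}(\Theta z,\mathbb Z^d)\le\epsilon\},$$
and let $H_j$ be the average of $U(m)\otimes U(m)^*$ over $\Omega_j$. The terms are orthonormal, so $\|H_j\|_2=|\Omega_j|^{-1/2}$. We have
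$$\big(U(m)\otimes U(m)^*\big)\big(U(z)\otimes U(z)^*\big)=\mathbf e(\langle\Theta m,z\rangle)\,U(m+z)\otimes U(m+z)^*.$$
For $m\in\Omega_1$ and $z\in\Omega_2$, the number $\langle\Theta m,z\rangle$ is within $1/24$ of an integer. So the phase has real part at least $1/2$. By (7.1) and the Cauchy–Schwarz inequality,
$$\tfrac14\le\operatorname{Re}\,(\tau\otimes\tau)(\Phi H_1H_2)\le4R\,\big(|\Omega_1||\Omega_2|\big)^{-1/2}.$$
Finally, $|\Omega_1|\ge(24d\epsilon)^{-d}$, and by (2.1) the number $|\Omega_2|$ is at least a constant multiple of the count in (1.1). ∎

This completes the proofs of Theorems 1.1 and 1.2.

## §8. THE AF STRUCTURE OF $A_\theta\rtimes\mathbb Z_4$

*Proof of Corollary 1.3.* The four crossed products are AF by [8]. Theorem 1.2 gives $R_\theta(\epsilon)\asymp\mathcal N_\Theta(\epsilon)=\nu/\epsilon$, where
$$\nu=\#\{k\in\mathbb Z:|k|\le1/\epsilon,\ \|k\theta\|\le\epsilon\}$$
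and $\|\cdot\|$ now denotes distance to the nearest integer.

The planar lattice of vectors $(\epsilon k,(k\theta-l)/\epsilon)$ has covolume one. Let $\lambda\le1$ be the length of its shortest vector in the supremum norm. The square $[-1,1]^2$ meets a bounded number of lattice lines parallel to that vector. Each contributes $O(1/\lambda)$ points, and the line through the origin contributes at least $1/\lambda$. Hence $\nu\asymp1/\lambda$, and
$$\frac1{R_\theta(\epsilon)}\asymp\epsilon\lambda=\min_{k\ge1}\max\{k\epsilon^2,\|k\theta\|\}.$$
The minimum is attained at some $q_n$, and $\frac1{2q_{n+1}}\le\|q_n\theta\|\le\frac1{q_{n+1}}$. This proves the formula.

Suppose that $|\theta-p/q|<1/q^2$ and $\epsilon=1/q$. Every $k$ counted by $\nu$ satisfies $\|kp/q\|<2/q$, so $kp\equiv0,\pm1\pmod q$. Hence $1\le\nu\le9$ and $R_\theta(1/q)\asymp q$.

Lastly,
$$\min\Big\{q_{n+1},\frac1{q_n\epsilon^2}\Big\}\le\frac1\epsilon\sqrt{\frac{q_{n+1}}{q_n}},$$
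with equality when $\epsilon^2=1/(q_nq_{n+1})$. So $\epsilon R_\theta(\epsilon)$ is bounded exactly when $q_{n+1}/q_n$ is bounded. ∎

*Remark.* The closing remark of [19] suggests treating all irrational $\theta$ by using several matrix projections whose traces add up to nearly one. The minimal central projections of $\mathcal B$ in Theorem 1.2 do this in the crossed product, with sum exactly one. They commute with the generators to within $2\epsilon$, and their number is bounded independently of $\theta$ and $\epsilon$.

*Remark.* The constants in the upper bounds come from a compactness argument and are not effective. The subalgebras for different $\epsilon$ are also not claimed to be nested. We do not know whether a single increasing sequence can attain the optimal rank at every scale.
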